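\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,slashed,cite}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\dv}{{\rm div}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cL}{{\mathcal L}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Nonlinear Gravity and Supergravity in IIB Matrix Model}

\vspace{8mm}
{\bf Abstract}
\end{center}

Ho, Kawai and Steinacker proposed that gravity arises in the IIB matrix model when the matrices are regarded as bilocal fields subject to a constraint. Their minimal model has the linearized spectrum of the graviton, dilaton and Kalb-Ramond field, but its action diverges. We show that its zero-norm states also fail to decouple at the first nonlinear order. We then give a formulation that is free of both difficulties. The matrices are Lorentz-covariant bilocal fields on the frame bundle, each the sum of a first-order differential operator and a smooth kernel of width $\ell$. Such operators admit a unique cyclic extension of the trace. We supplement the original constraint with conditions on the local second moments of the matrices. For $\ell\to0$, the bosonic matrix action then equals the full nonlinear action of the metric, dilaton and Kalb-Ramond field in any dimension $3\le d\le10$, plus the square of an auxiliary field. For $d=10$, the complete matrix action gives in the same way ${\cal N}=1$ supergravity, including all four-fermion terms. These identities hold off shell, and no coefficient is adjusted.

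\section{Introduction}\label{int}

The IIB matrix model \cite{IKKT} is a candidate for a non-perturbative definition of string theory. Its action is
\begin{equation}
S=\Tr\Big(-\frac14[A_a,A_b][A^a,A^b]+\frac i2\,\bar\psi\gamma^a[A_a,\psi]\Big),
\label{IKKT}
\end{equation}
where $A_a$ is a ten-dimensional vector and $\psi$ is a Majorana-Weyl spinor, both with Hermitian matrices as components.\footnote{We use $\eta={\rm diag}(-,+,\dots,+)$, $\{\gamma_a,\gamma_b\}=2\eta_{ab}$ and $\bar\psi=i\psi^T{\cal C}$. The fermionic term is thus the usual $-\frac12\psi^T{\cal C}\gamma^a[A_a,\psi]$.} The model contains no metric field, so one has to explain how gravity is encoded in the matrices. The answer depends on how they are interpreted. On noncommutative backgrounds, the Einstein-Hilbert term is induced at one loop and is accompanied by long-distance modifications \cite{St1,St2}. Here we consider the interpretation in which the matrices are momenta.

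In this interpretation, Hanada, Kawai and Kimura \cite{HKK} represented covariant derivatives as operators on the frame bundle. For torsion-free connections, the matrix equations become the vacuum Einstein equations. Furuta et al.\ \cite{FHKK} included torsion and recovered the dilaton and the Kalb-Ramond field at the linearized level. They found that ghost-like components of the torsion propagate as well, and that these cannot be set to zero at higher orders. They raised the problem of finding constraints that remove them. Compatibility with the four-dimensional supergravity equations was shown for a supermatrix extension \cite{HKK2}, and a regularization by finite matrices was recently constructed for K\"ahler manifolds \cite{HST}. These works deal with the operators and their equations of motion, and do not obtain the gravitational action from \eqref{IKKT}.

Ho, Kawai and Steinacker \cite{HKS} regarded the matrices as bilocal fields and imposed $A_a|k=0\rangle=0$. Assuming that higher-spin fields are massive, they reduced the theory to a minimal model whose variables are divergence-free vector fields. They showed that its linearized equations describe the graviton, the dilaton and the Kalb-Ramond field, together with zero-norm states. The interactions were not compared with those of general relativity. Moreover, the action of the minimal model is infinite, and the regularizations considered there spoil either locality or the cyclicity of the trace.

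In this paper we extend that result to the full nonlinear action and to the fermions. The main idea is to keep the smooth part of the bilocal field along with the differential operator. As its width $\ell$ shrinks, the smooth part leaves behind a one-form, and this one-form is dual to the vector field under the trace. For matrices of the form \eqref{class} obeying the constraints \eqref{C1}--\eqref{C3}, and with an invertible frame, we show the following.
\begin{enumerate}
\item For $\psi=0$ and $d$ non-vanishing matrices $A_a$, with $3\le d\le10$,
\begin{equation}
\lim_{\ell\to0}S=\int d^dx\sqrt{-g}\,e^{-2\phi}\Big(R+4(\nabla\phi)^2-\frac1{12}H^2+\frac34U^2\Big).
\label{main1}
\end{equation}
Here $H=dB$, the three-form $U$ is auxiliary, and $H^2=H_{abc}H^{abc}$.
\item For $d=10$ and $\psi\neq0$,
\begin{equation}
\lim_{\ell\to0}S=S_{{\cal N}=1\ \rm supergravity}+\frac34\int d^{10}x\sqrt{-g}\,e^{-2\phi}\,U^2
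\label{main2}
\end{equation}
to all orders in the fermions.
\end{enumerate}
In both cases every configuration of the gravitational fields is realized. As in \cite{HKS}, the constraints and the restriction to first-order differential operators are inputs, which we do not derive from the quantum dynamics. Given these inputs, there is no weak-field or derivative expansion.

The paper is arranged as follows. Section \ref{min} shows why the minimal model has to be modified. In section \ref{bil} we introduce the bilocal fields and their trace, and in section \ref{con} we state and solve the constraints. We derive \eqref{main1} in section \ref{bos} and \eqref{main2} in section \ref{fer}. Section \ref{cmp} compares the construction with related work, and section \ref{sum} summarizes it.

\section{Interactions in the minimal model}\label{min}

The minimal model is defined by
\begin{equation}
[A^\nu,[A_\nu,A_\mu]]=0,\qquad A_\mu=\partial_\mu+c_\mu,\qquad c_\mu=c_\mu{}^\nu\partial_\nu,\qquad \partial_\nu c_\mu{}^\nu=0 .
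\end{equation}
These equations go back to Mason and Newman \cite{MN}. They are an instance of the replacement of color by volume-preserving vector fields studied in \cite{CM}. The linearized solutions are $c_\mu=\epsilon_\mu T$, where $T=e^{ikx}\tilde\epsilon^\nu\partial_\nu$ and $k^2=\epsilon\cdot k=\tilde\epsilon\cdot k=0$. The mode $\epsilon\propto k$ is a gauge mode. The mode $\tilde\epsilon\propto k$ is the zero-norm state of \cite{HKS}, which is not removed by a gauge symmetry.

At second order the equation is $\partial^\nu(\partial_\nu c_\mu-\partial_\mu c_\nu)=-J_\mu$, with
\begin{equation}
J_\mu=\partial^\nu[c_\nu,c_\mu]+[c^\nu,\partial_\nu c_\mu-\partial_\mu c_\nu].
\end{equation}
For two incoming waves, the mixed term is
\begin{align}
J_\mu&=i\big\{2(\epsilon_1\cdot k_2)\epsilon_{2\mu}-2(\epsilon_2\cdot k_1)\epsilon_{1\mu}+(\epsilon_1\cdot\epsilon_2)(k_1-k_2)_\mu\big\}[T_1,T_2],\nonumber\\
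[T_1,T_2]&=ie^{i(k_1+k_2)x}\big\{(\tilde\epsilon_1\cdot k_2)\tilde\epsilon_2^\nu-(\tilde\epsilon_2\cdot k_1)\tilde\epsilon_1^\nu\big\}\partial_\nu .
\end{align}
Put $k_3=-k_1-k_2$ on shell, which as usual requires complex momenta, and contract with transverse polarizations $\epsilon_3,\tilde\epsilon_3$. The resulting three-point amplitude is proportional to
\begin{equation}
F(\epsilon)\,\big\{F(\tilde\epsilon)-(\tilde\epsilon_3\cdot k_1)(\tilde\epsilon_1\cdot\tilde\epsilon_2)\big\},\qquad
F(\epsilon)=(\epsilon_1\cdot k_2)(\epsilon_2\cdot\epsilon_3)+{\rm cyclic}.
\label{3pt}
\end{equation}
The amplitude of the graviton, dilaton and Kalb-Ramond field is instead $F(\epsilon)F(\tilde\epsilon)$.

For the zero-norm state $\tilde\epsilon_1=k_1$ we have $F(\tilde\epsilon)=0$, but the extra term in \eqref{3pt} survives. To be explicit, for $d\ge4$ take complex vectors with $q_i\cdot q_j=\bar q_i\cdot\bar q_j=0$ and $q_i\cdot\bar q_j=\delta_{ij}$ $(i,j=1,2)$. Choose
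\begin{equation}
k_1=\tilde\epsilon_1=q_1,\quad k_2=\epsilon_1=q_2,\quad \epsilon_2=\tilde\epsilon_2=\bar q_1,\quad \epsilon_3=\tilde\epsilon_3=\bar q_1-\bar q_2 .
\end{equation}
Then the second and third particles are gravitons, and \eqref{3pt} equals $-1$.

An incoming zero-norm state therefore scatters a graviton into a graviton. Since this is an on-shell amplitude, a local field redefinition cannot remove it. Thus the divergence-free condition alone does not give unitary gravity beyond the linearized level.

\section{Bilocal fields on the frame bundle}\label{bil}

Following \cite{HKK}, we let the matrices act on functions on
\begin{equation}
P=M\times G,\qquad G={\rm Spin}_0(d-1,1),\qquad p\equiv\dim P=\tfrac12d(d+1).
\end{equation}
A point is written as $z=(x,h)$. The measure is $dz=d^dx\,dh$, where $dh$ is the Haar measure, which is both left and right invariant. We take $M$ to be a periodic box in order to avoid boundary terms. The Lagrangian identities below are local and do not depend on this choice. Distances on $P$ are measured with a fixed auxiliary Riemannian metric invariant under left multiplication by $G$.

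An object on $P$ with Lorentz indices is called \emph{covariant} if left multiplication by $G$ has the same effect as rotating its indices. If $V_{mn}$ are the vector fields generating this action, covariant vector and spinor functions obey
\begin{equation}
V_{mn}f_a=\eta_{am}f_n-\eta_{an}f_m,\qquad V_{mn}s=\tfrac12\gamma_{mn}s .
\label{cov}
\end{equation}
Covariant functions have the form ${\sf R}(h)f(x)$, with ${\sf R}$ a representation matrix, so they are ordinary fields on $M$. When all indices are contracted, a covariant object is invariant. We require $A_a$ and $\psi$ to be covariant. In other words, the global Lorentz symmetry of \eqref{IKKT} acts on them as a gauge transformation.

\paragraph{The trace.}
Consider covariant operators $O=D+K$. Here $D$ is a differential operator, and $K(z,w)$ is a smooth kernel that vanishes beyond a finite distance from the diagonal. This decomposition is unique, and the class is closed under multiplication. We define the regular part of the diagonal element and, for invariant $O$, the trace per unit volume of $G$:
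\begin{equation}
\langle O\rangle(z)=K(z,z),\qquad \Tr\,O=\int_M d^dx\,\langle O\rangle .
\label{trace}
\end{equation}
This is an elementary case of the canonical trace of Kontsevich and Vishik \cite{KV}.

Let us check that $\Tr(OO')=\Tr(O'O)$ for covariant operators with contracted indices.
\begin{enumerate}
\item For two differential operators, both sides vanish.
\item For two kernels, $\Phi(z,w)=K(z,w)K'(w,z)$ is invariant, so $\Phi((x,1),(x',h))=\Phi((x,h^{-1}),(x',1))$. Integrating over $x,x',h$ and using $dh=d(h^{-1})$ gives the claim.
\item For a vector field $Z$ and a function $f$, we have $\langle[Z+f,K]\rangle=\dv\,(K(z,z)Z)$. The vector field $K(z,z)Z$ is invariant. It is therefore a combination of $\partial_\mu$ and left-invariant fields on $G$, with coefficients depending only on $x$. Left-invariant fields preserve $dh$, so the divergence is a total derivative on $M$.
\item A covariant differential operator is a sum of products of ${\sf R}(h)$ and invariant first-order operators. By the previous step, these factors can be moved around the trace one at a time.
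\end{enumerate}

There is no other cyclic way to extend the trace of smooth kernels. Indeed, an invariant differential operator is a sum of terms $f(x)\partial^\alpha u$, where $f$ is supported in a coordinate patch, $\alpha$ is a multi-index and $u$ is a left-invariant operator on $G$. If $\tilde x^1$ is a smooth function equal to $x^1$ near the support of $f$, then
\begin{equation}
(\alpha_1+1)\,f\partial^\alpha u=[\,f\partial^\alpha\partial_1u,\ \tilde x^1\,].
\end{equation}
Hence any cyclic trace vanishes on differential operators. In particular, the divergent action of \cite{HKS} must be assigned the value zero, and a non-trivial action has to involve the smooth part of the bilocal field.

\paragraph{The current.}
To a real vector field $X$ and a Hermitian kernel $K$ we associate a Hermitian operator and a real one-form,
\begin{equation}
\hat X=-i\big(X+\tfrac12\dv X\big),\qquad j_K=\frac1{2i}(d_z-d_w)K(z,w)\Big|_{w=z}.
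\end{equation}
We call $j_K$ the current of $K$. The kernels of $\hat XK$ and $K\hat X$ are $-i(X_z+\frac12\dv X(z))K$ and $i(X_w+\frac12\dv X(w))K$. It follows that
\begin{equation}
\langle\{\hat X,K\}\rangle=2j_K(X),\qquad \Tr(K\hat X)=\int d^dx\,j_K(X).
\label{pair}
\end{equation}
We also have $[\hat X,\hat X']=-i\widehat{[X,X']}$.

\paragraph{The local limit.}
We take each component of $A_a$ and $\psi$ to have the form
\begin{equation}
O=\hat X+f+K_\ell ,
\label{class}
\end{equation}
where $f$ is a real function. The Hermitian kernel $K_\ell$ is supported within a distance $O(\ell)$ of the diagonal. For $z\in M\times\{1\}$ it is uniformly $O(\ell)$, and its first derivatives are uniformly $O(1)$. The limit $\ell\to0$ is taken with $X$, $f$ and the current $j$ fixed. For $\psi$, all statements apply to the coefficients of the Grassmann generators.

Every covariant one-form $j$ occurs as such a current. For example, take
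\begin{equation}
K_\ell(z,w)=i\,\varrho\big({\rm dist}(z,w)^2/\ell^2\big)\int_w^z j ,
\label{kernel}
\end{equation}
where the integral runs along the short geodesic and $\varrho$ is a smooth cutoff equal to $1$ near $0$. The results will not depend on the shape of the kernel.

For two operators $u,v$ of the form \eqref{class}, equation \eqref{pair} gives
\begin{equation}
u\cdot v\equiv\lim_{\ell\to0}\tfrac14\langle\{u,v\}\rangle=\tfrac12\big(j_u(X_v)+j_v(X_u)\big).
\label{dot}
\end{equation}
This is a function on $P$. It is the regularized local second moment of the two matrices.

\section{Constraints}\label{con}

We impose the following constraints in the limit $\ell\to0$:
\begin{align}
A_a|\sigma\rangle&=0, & \psi|\sigma\rangle&=0,\label{C1}\\
A_a\cdot\hat V_{mn}&=0, & \psi\cdot\hat V_{mn}&=0,\label{C2}\\
A_a\cdot A_b&=\sigma^2\eta_{ab}, & \psi\cdot A_a&=\sigma^2\gamma_a\rho .\label{C3}
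\end{align}
Here $\sigma(x)>0$, $|\sigma\rangle=\int dz\,\sigma(x)|z\rangle$, and $\rho$ is a covariant spinor. Neither $\sigma$ nor $\rho$ is an additional variable, because the trace and the gamma trace of \eqref{C3} express them in terms of the matrices.

For $\sigma=1$, \eqref{C1} is the constraint of \cite{HKS}. The first equation in \eqref{C3} says that the second moments are Lorentz invariant at every point. It is a local version of the Lorentz-invariant eigenvalue distribution assumed there. The second equation is the corresponding condition on the fermion.

Let us solve these constraints. Since $K_\ell|\sigma\rangle=O(\ell^{p+1})$, the real and imaginary parts of \eqref{C1} give
\begin{equation}
f=0,\qquad \dv_\sigma X\equiv\sigma^{-2}\dv(\sigma^2X)=0 .
\end{equation}
We write the vector field and the current of $A_a$ as $(X_a,\sigma^2\xi_a)$, and those of $\psi$ as $(Y,\sigma^2\zeta)$.

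\paragraph{Bosons.}
By covariance, the projection of $X_a$ to $M$ is ${\sf R}_a{}^b(h)\,e_b{}^\mu(x)\partial_\mu$. We assume that $e_a{}^\mu$ is invertible, as it is near flat space. We then define the metric and the dilaton by
\begin{equation}
g^{\mu\nu}=\eta^{ab}e_a{}^\mu e_b{}^\nu,\qquad \sigma^2=\sqrt{-g}\,e^{-2\phi}.
\end{equation}
This identifies $P$ with the spin frame bundle of $g$. Let $\cD_a$ be the horizontal vector fields of the Levi-Civita connection, which act on covariant functions as $\nabla_a$. The difference $X_a-\cD_a$ is vertical and covariant, so
\begin{equation}
X_a=\cD_a+\tfrac12C_a{}^{mn}V_{mn}
\end{equation}
for a tensor field $C_{amn}=-C_{anm}$. By \eqref{cov},
\begin{equation}
X_af_b=\nabla_af_b+C_{ab}{}^cf_c,\qquad X_as=(\nabla_a+\Sigma_a)s,\qquad \Sigma_a=\tfrac14C_{amn}\gamma^{mn}.
\label{Xact}
\end{equation}
The commutator is
\begin{align}
[X_a,X_b]&=T_{ab}{}^cX_c+\tfrac12\cR_{ab}{}^{mn}V_{mn},\qquad T_{abc}=C_{abc}-C_{bac},\nonumber\\
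\cR_{abmn}&=R_{abmn}+\nabla_aC_{bmn}-\nabla_bC_{amn}+C_{am}{}^cC_{bcn}-C_{bm}{}^cC_{acn},
\label{comm}
\end{align}
where $[\nabla_a,\nabla_b]f_m=R_{abm}{}^nf_n$ and $R=R_{ab}{}^{ab}$.

The fields $\cD_a$ and $V_{mn}$ preserve $\sqrt{-g}\,dz$. Therefore
\begin{equation}
\dv_\sigma X_a=-2\nabla_a\phi+\tfrac12V_{mn}C_a{}^{mn}=-2\nabla_a\phi-C^c{}_{ca},
\end{equation}
and \eqref{C1} fixes the trace of $C$:
\begin{equation}
v_a\equiv C^c{}_{ca}=-2\nabla_a\phi .
\label{v}
\end{equation}

Define one-forms $\theta^a$ by $\theta^a(X_b)=\delta^a_b$ and $\theta^a(V_{mn})=0$. By \eqref{C2}, $\xi_a$ is a combination of the $\theta^b$. By \eqref{C3}, the symmetric part of $\xi_a(X_b)$ is $\eta_{ab}$. The antisymmetric part is an arbitrary covariant function, that is, a two-form $B$ on $M$. Hence
\begin{equation}
\xi_a=\theta_a+B(X_a,\,\cdot\,).
\label{xi}
\end{equation}

\paragraph{Fermions.}
Expand
\begin{equation}
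Y=y^cX_c+\tfrac12\chi^{mn}V_{mn},
\end{equation}
where $y^c$ and $\chi^{mn}$ are spinor-valued fields on $M$. Then \eqref{cov} and $\dv_\sigma X_c=0$ turn \eqref{C1} into
\begin{equation}
\omega\equiv\tfrac14\gamma_{mn}\chi^{mn}=-X_cy^c .
\label{omega}
\end{equation}
This fixes the gamma trace of $\chi$ and does not restrict $y$. The remaining constraints read $\zeta(V_{mn})=0$ and $\zeta(X_a)+\xi_a(Y)=2\gamma_a\rho$. They give
\begin{equation}
\zeta=(2\gamma_c\rho-y_c)\theta^c+B(Y,\,\cdot\,).
\label{zeta}
\end{equation}

In summary, the independent fields are $e_a{}^\mu$, $B$, $\phi$, $y_c$, $\rho$, and the parts of $C$ and $\chi$ not fixed by \eqref{v} and \eqref{omega}. Conversely, any choice of these fields solves the constraints, with the kernels given by \eqref{kernel}.

\section{Gravity from the bosonic action}\label{bos}

We now expand \eqref{IKKT} in powers of the kernels. The terms with no kernel are differential operators and have zero trace. A term with two or more kernels contains at most two operators $\hat X$. By cyclicity, we can let these act on different kernels. The term is then an integral of bounded functions over a region of volume $O(\ell^p)$. Thus only the terms linear in the kernels survive, and
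\begin{equation}
S=\int d^dx\,\sigma^2(\cL_B+\cL_F)+O(\ell^p).
\label{limit}
\end{equation}

The bosonic term linear in the kernels is $\Tr(K^b[\hat X^a,[\hat X_a,\hat X_b]])$. Equation \eqref{pair} therefore gives
\begin{equation}
\cL_B=-\xi^b(E_b),\qquad E_b=[X^a,[X_a,X_b]] .
\label{LB}
\end{equation}

We write $\simeq$ for equality under $\int d^dx\,\sigma^2$. If $\dv_\sigma Z=0$ and all indices are contracted, then $Z(f)\simeq0$. Applying this to the formula for the exterior derivative, we obtain
\begin{equation}
B(Z_1,[Z_2,Z_3])+B(Z_2,[Z_3,Z_1])+B(Z_3,[Z_1,Z_2])\simeq H(Z_1,Z_2,Z_3)
\label{Bid}
\end{equation}
for divergence-free $Z_i$. Here $H=dB$, so that $H_{abc}=3\nabla_{[a}B_{bc]}$.

First consider the $B$ term of \eqref{xi}. For $(Z_1,Z_2,Z_3)=(X^a,X^b,[X_a,X_b])$, the first two terms of \eqref{Bid} are each $-B(X^b,E_b)$, and the third vanishes by antisymmetry. Hence
\begin{equation}
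-B(X^b,E_b)\simeq\tfrac12H^{abc}t_{abc},\qquad t_{abc}\equiv T_{[abc]}=2C_{[abc]} .
\label{Bterm}
\end{equation}

Next consider the $\theta$ term. From \eqref{comm} and $[V_{mn},X_a]=\eta_{am}X_n-\eta_{an}X_m$ we find
\begin{equation}
\theta_c(E_b)=X^aT_{abc}+T_{ab}{}^mT^a{}_{mc}-\cR_{ab}{}^a{}_c .
\end{equation}
It follows that $-\theta^b(E_b)\simeq\cR_{ab}{}^{ab}-T_{abc}T^{acb}$. Put $I_1=C_{abc}C^{abc}$ and $I_2=C_{abc}C^{bac}$. The antisymmetry of $C$ in its last two indices gives
\begin{align}
\cR_{ab}{}^{ab}&=R-2\nabla^av_a-v^2+I_2,\nonumber\\
T_{abc}T^{acb}&=-I_1+3I_2,\\
\tfrac34t^2&=3C_{[abc]}C^{[abc]}=I_1-2I_2 .\nonumber
\end{align}
By \eqref{v} we have $\nabla^av_a\simeq-v^2$ and $v^2=4(\nabla\phi)^2$. Therefore
\begin{equation}
-\theta^b(E_b)\simeq R+4(\nabla\phi)^2+\tfrac34t^2 .
\end{equation}
Adding \eqref{Bterm}, we arrive at
\begin{equation}
\cL_B\simeq R+4(\nabla\phi)^2-\tfrac1{12}H^2+\tfrac34\big(t+\tfrac13H\big)^2 .
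\label{LBfinal}
\end{equation}
This proves \eqref{main1}, with $U=t+\frac13H$.

Let us discuss the content of \eqref{LBfinal}. The tensor $C$ has three irreducible parts. The trace is the gradient of the dilaton. The totally antisymmetric part is auxiliary, with the equation of motion $U=0$. The remaining part has cancelled from the action, so shifting it is a gauge symmetry. The stationary points of the limiting action on the constraint surface are thus precisely the solutions of the nonlinear equations for $(g,B,\phi)$. In particular, the solutions with $H=0$ and constant $\phi$ are the Ricci-flat metrics.

The other gauge symmetries are also present. Diffeomorphisms and local Lorentz transformations are the unitary transformations induced by $(x,h)\mapsto(\varphi(x),h\,\Lambda(x))$, with wave functions transforming as half-densities. The field $B$ enters only through $dB$. A wave $c_{\mu\nu}=\partial_\nu a_\mu$, read as a fluctuation of $g_{\mu\nu}+B_{\mu\nu}$, is now a diffeomorphism combined with a gauge transformation of $B$. The zero-norm states of section \ref{min} have therefore become gauge modes of the nonlinear theory.

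One may also fix $\sigma=1$, so that \eqref{C1} is literally the constraint of \cite{HKS}. This gives the unimodular version of the same theory. Indeed, under a diffeomorphism $\delta\sigma^2=\partial_\mu(\sigma^2u^\mu)$. When the other field equations hold, invariance of \eqref{main1} then implies that $\delta S/\delta\sigma^2$ is constant. The only change is thus an integration constant in the dilaton equation.

\section{Supergravity from the full action}\label{fer}

We now set $d=10$ and include $\psi$. Anticommuting Majorana spinors obey
\begin{equation}
\bar s\,\gamma^{a_1}\cdots\gamma^{a_r}s'=(-1)^r\,\bar s'\gamma^{a_r}\cdots\gamma^{a_1}s .
\label{flip}
\end{equation}
In particular, $\overline{\gamma_a s}=-\bar s\gamma_a$ and $\bar s\gamma^as=0$.

For bosonic operators $u_1,u_2,u_3$, the part of $\Tr(u_1[u_2,u_3])$ linear in the kernels is
\begin{equation}
-i\int d^dx\,\big\{j_1([X_2,X_3])+j_2([X_3,X_1])+j_3([X_1,X_2])\big\}.
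\label{cubic}
\end{equation}
We apply this to $(\psi,A_a,\psi)$. Since ${\cal C}\gamma^a$ is symmetric and $\psi$ is Grassmann odd, the two terms containing $\zeta$ are equal, and the bracket of the two $Y$'s becomes an anticommutator. The result is
\begin{equation}
\cL_F=\bar\zeta\big(\gamma^a[X_a,Y]\big)-\xi_a\big(\bar Y\gamma^aY\big).
\end{equation}
The operator product $\bar Y\gamma^aY$ is a vector field, because its second-order part cancels by \eqref{flip}.

The terms containing $B$ form the cyclic sum \eqref{Bid}, and they give $\frac12H_{cam}\bar y^c\gamma^ay^m$. For the other terms we need
\begin{align}
\theta_c([X_a,Y])&=X_ay_c+T_{amc}y^m-\chi_{ac},\\
\theta_a(\bar Y\gamma^aY)&=\bar y^m\gamma^aX_my_a+\tfrac12T_{mca}\bar y^m\gamma^ay^c+\tfrac14\bar\chi^{mn}\gamma^a\gamma_{mn}y_a .
\end{align}
The second formula follows by acting on a function $f(x)$, noting that $Yf=y^cX_cf$ is a covariant spinor. With \eqref{xi} and \eqref{zeta}, we obtain
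\begin{align}
\cL_F\simeq{}&-(\bar y^c+2\bar\rho\gamma^c)\gamma^a\big(X_ay_c+T_{amc}y^m-\chi_{ac}\big)-\bar y^m\gamma^aX_my_a\nonumber\\
&-\tfrac12T_{mca}\bar y^m\gamma^ay^c-\tfrac14\bar\chi^{mn}\gamma^a\gamma_{mn}y_a+\tfrac12H_{cam}\bar y^c\gamma^ay^m .
\label{LF1}
\end{align}
We simplify this in three steps.

\paragraph{Elimination of $\chi$.}
From \eqref{flip} and $[\gamma^a,\gamma_{mn}]=2\delta^a_m\gamma_n-2\delta^a_n\gamma_m$ we have
\begin{equation}
\tfrac14\bar\chi^{mn}\gamma^a\gamma_{mn}y_a=\bar y_a\gamma^a\omega+\bar y^c\gamma^a\chi_{ac},\qquad \gamma^c\gamma^a\chi_{ac}=-4\omega .
\end{equation}
The terms containing $\chi$ therefore add up to
\begin{equation}
-(\bar y_a\gamma^a+8\bar\rho)\,\omega=(\bar y_a\gamma^a+8\bar\rho)\,X_cy^c ,
\end{equation}
where we used \eqref{omega}. The first term on the right cancels against $-\bar y^m\gamma^aX_my_a\simeq-\bar y_a\gamma^aX_my^m$. Thus $\chi$ disappears and leaves only $8\bar\rho X_cy^c$.

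\paragraph{Dependence on $C$.}
By \eqref{Xact} and \eqref{comm},
\begin{align}
X_ay_c+T_{amc}y^m&=(\nabla_a+\Sigma_a)y_c-C_{mac}y^m,\nonumber\\
X_cy^c&=(\nabla_c+v_c+\Sigma_c)y^c .
\end{align}
The term $-C_{mac}y^m$ contributes to \eqref{LF1}
\begin{equation}
C_{mac}\bar y^c\gamma^ay^m-8\bar\rho\,\Sigma_my^m .
\end{equation}
The first of these terms cancels $-\frac12T_{mca}\bar y^m\gamma^ay^c=-C_{mac}\bar y^c\gamma^ay^m$. The second cancels the $\Sigma$ term in $8\bar\rho X_cy^c$. We are left with
\begin{equation}
\cL_F\simeq-(\bar y^c+2\bar\rho\gamma^c)\slashed Dy_c+8\bar\rho(\nabla_c+v_c)y^c+\tfrac12H_{cam}\bar y^c\gamma^ay^m ,
\label{LF2}
\end{equation}
where
\begin{equation}
\slashed D=\gamma^a(\nabla_a+\Sigma_a)=\slashed\nabla+\tfrac12v_a\gamma^a+\tfrac18t_{abc}\gamma^{abc}.
\end{equation}
As in the bosonic action, only the trace and the totally antisymmetric part of $C$ remain. By \eqref{v} and \eqref{flip}, this operator is symmetric: $\bar s\slashed Ds'\simeq\bar s'\slashed Ds$.

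\paragraph{Gravitino and dilatino.}
Define
\begin{equation}
\Psi_c=y_c-\gamma_c\rho,\qquad \lambda=4\rho .
\end{equation}
Then $\bar y^c+2\bar\rho\gamma^c$ is the conjugate of $\Psi^c-\gamma^c\rho$. The cross terms in the first term of \eqref{LF2} therefore cancel by the symmetry of $\slashed D$. In ten dimensions, $\gamma^c\gamma^a\gamma_c=-8\gamma^a$ and $\gamma^c\gamma^{amn}\gamma_c=-4\gamma^{amn}$. The three terms of \eqref{LF2} become, respectively,
\begin{align}
&-\bar\Psi^c\slashed\nabla\Psi_c-\tfrac18t^{abc}\bar\Psi^m\gamma_{abc}\Psi_m+8\bar\rho\slashed\nabla\rho+\tfrac12t^{abc}\bar\rho\gamma_{abc}\rho,\nonumber\\
&-8\bar\Psi^c\nabla_c\rho+8\bar\rho\slashed\nabla\rho,\\
&\tfrac12H_{abc}\bar\Psi^a\gamma^b\Psi^c+H_{abc}\bar\Psi^a\gamma^{bc}\rho-\tfrac12H^{abc}\bar\rho\gamma_{abc}\rho .\nonumber
\end{align}
Their sum is
\begin{align}
\cL_F\simeq{}&-\bar\Psi^c\slashed\nabla\Psi_c+\bar\lambda\slashed\nabla\lambda-2\bar\Psi^c\nabla_c\lambda+\tfrac12H_{abc}\bar\Psi^a\gamma^b\Psi^c\nonumber\\
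&+\tfrac14H_{abc}\bar\Psi^a\gamma^{bc}\lambda-\tfrac1{32}H^{abc}\bar\lambda\gamma_{abc}\lambda+\tfrac18t^{abc}J_{abc},
\label{LF3}
\end{align}
with
\begin{equation}
J_{abc}=\tfrac14\bar\lambda\gamma_{abc}\lambda-\bar\Psi^m\gamma_{abc}\Psi_m .
\end{equation}

Finally, we add \eqref{LBfinal} and complete the square. With $U=t+\frac13H+\frac1{12}J$,
\begin{equation}
\tfrac34\big(t+\tfrac13H\big)^2+\tfrac18t^{abc}J_{abc}=\tfrac34U^2-\tfrac1{24}H^{abc}J_{abc}-\tfrac1{192}J^2 .
\end{equation}
The standard Fierz identity $(\bar\lambda\gamma_{abc}\lambda)(\bar\lambda\gamma^{abc}\lambda)=0$ for a ten-dimensional Majorana-Weyl spinor then gives $\cL_B+\cL_F\simeq\cL_{\rm SG}+\frac34U^2$, where
\begin{align}
\cL_{\rm SG}={}&R+4(\nabla\phi)^2-\tfrac1{12}H^2-\bar\Psi^c\slashed\nabla\Psi_c+\bar\lambda\slashed\nabla\lambda-2\bar\Psi^c\nabla_c\lambda\nonumber\\
&+\tfrac1{24}H^{abc}\big(\bar\Psi^m\gamma_{abc}\Psi_m-\bar\lambda\gamma_{abc}\lambda\big)+\tfrac12H_{abc}\bar\Psi^a\gamma^b\Psi^c+\tfrac14H_{abc}\bar\Psi^a\gamma^{bc}\lambda\nonumber\\
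&+\tfrac1{384}(\bar\Psi^m\gamma_{abc}\Psi_m)(\bar\lambda\gamma^{abc}\lambda)-\tfrac1{192}(\bar\Psi^m\gamma_{abc}\Psi_m)(\bar\Psi^n\gamma^{abc}\Psi_n).
\label{SG}
\end{align}

Kupka, Strickland-Constable and Valach \cite{KSV} proved that $\int d^{10}x\sqrt{-g}\,e^{-2\phi}\cL_{\rm SG}$ is locally supersymmetric to all orders in the fermions, and identified it with the action of ten-dimensional ${\cal N}=1$ supergravity \cite{Ch,BRWN}. Equation \eqref{SG} agrees term by term with their eq.~(1.3) when the Yang-Mills multiplet is set to zero. Their dilatino is our $\lambda$, and their $\slashed H$ is $\frac16H_{abc}\gamma^{abc}$. This proves \eqref{main2}.

Since $t$ is an independent field, so is $U$, and its equation of motion is $U=0$. The limiting theory is therefore classically equivalent to supergravity. In particular, it has the same physical states and the same tree-level amplitudes.

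\section{Comparison with other approaches}\label{cmp}

Equation \eqref{LB} explains the relation to earlier work on the operator interpretation. If the currents were unconstrained, they would be Lagrange multipliers imposing $E_b=0$. These are the equations of \cite{HKK,FHKK}, and their analogue without the fiber $G$ is the minimal model. The vertical part of $E_b=0$ is a Yang-Mills equation for the connection, which makes the torsion propagate \cite{FHKK}. The constraint \eqref{C2} removes the multiplier of this equation, while \eqref{C3} ties the remaining multipliers to the frame. The Kalb-Ramond potential is then a component of the current, and the torsion carries no independent degrees of freedom. This gives a set of constraints of the kind sought in \cite{FHKK}.

The geometry that appears in the limit is known. A vector field together with a one-form, paired as in \eqref{dot}, is a section of the standard Courant algebroid. The parametrization \eqref{xi}, the density $\sigma^2$, the fermionic variables, and the absence of part of the connection from the action are all familiar from double field theory and generalized geometry \cite{Si,CSW,KSV}. Pol\'a\v cek and Siegel \cite{PS} included the Lorentz generators in the generalized frame and obtained the curvature from its brackets. Formulations with an independent generalized connection were given in \cite{JLP,JMV}. Our choice of constraints was guided by these works. What we add is that the one-forms are currents of bilocal fields, and that the supergravity action, with its four-fermion terms, is the IIB action \eqref{IKKT} itself.

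Courant algebroids were previously used to construct a different matrix model, with twice as many matrices \cite{Cz}. Type IIB supergravity has recently been obtained as a double copy of super Yang-Mills theory \cite{BJ}. That construction concerns the field equations and uses infinitely many auxiliary fields. It includes the Ramond-Ramond sector, which ours does not.

Finally, on noncommutative backgrounds the Einstein-Hilbert term is a one-loop effect and is added to a classical action that is non-local in the frame \cite{St1,St2,HKS}. In the present construction it is the classical action, and no non-local term survives the limit.

\section{Summary}\label{sum}

We have studied the gravitational sector of the IIB matrix model with the matrices interpreted as momenta. Divergence-free vector fields give the expected massless spectrum. However, they have no non-zero cyclic trace, and their cubic interaction couples zero-norm states to gravitons.

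Both problems are resolved by placing the bilocal fields on the frame bundle, keeping their smooth part, and constraining their local second moments. The action is then finite. In the local limit, its bosonic part is the nonlinear action of the metric, dilaton and Kalb-Ramond field. The full action is that of ten-dimensional ${\cal N}=1$ supergravity, and the four-fermion terms come from eliminating a single three-form.

These statements are classical and concern the limiting action on the constraint surface. We have not shown that the matrix integral selects this surface, nor that it suppresses higher-order differential operators. Local supersymmetry follows from the identification with \eqref{SG}, and we have not derived it from the supersymmetry of \eqref{IKKT}. The second gravitino and the Ramond-Ramond fields are absent. Extending the constraints to include them is the natural next problem.

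\end{document}
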